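\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathfrak D}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\CF}{\widetilde{\mathrm{CF}}}
\newcommand{\HF}{\widetilde{\mathrm{HF}}}
\newcommand{\HFa}{\widehat{\mathrm{HF}}}
\newcommand{\HFst}{\widehat{\mathrm{HF}}_{\mathrm{st}}}

\title[Completions of Heegaard diagrams]{Completions of Heegaard diagrams
and combinatorial Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short combinatorial proof of the theorem of Ozsv\'ath, Stipsicz
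and Szab\'o that stable Heegaard Floer homology is a 3--manifold invariant.
The proof applies to every nice diagram. It rests on enlarging an arbitrary
Heegaard diagram to a nice one by adding curves and basepoints.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer group $\HFa(Y)$ of a closed, oriented 3--manifold was
defined by Ozsv\'ath and Szab\'o \cite{OSz} by counting pseudo-holomorphic
disks. Sarkar and Wang \cite{SW} showed that in a \emph{nice} Heegaard
diagram this count reduces to a count of embedded bigons and rectangles,
and they asked for a proof of invariance without holomorphic disks.
Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} gave one for the
\emph{convenient} diagrams, a class of nice diagrams built from
pair-of-pants decompositions. They connect such decompositions by flips and
follow each flip through a list of configurations on the four-holed sphere.
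They also report an approach through once-pointed diagrams, announced by
Wang. Later Zhan \cite{Zhan} gave a different combinatorial construction
and proof of invariance, based on bordered Floer homology.

Our purpose is to give a shorter proof of the theorem of \cite{OSS}. Let
$\F=\mathbb Z/2\mathbb Z$. For a nice diagram $\DD$, let $b(\DD)$ be the
number of basepoints, and let $\HF(\DD)$ be the homology of the complex
over $\F$ that counts empty bigons and rectangles
(Section~\ref{s:complex}).

\begin{defn}[\cite{OSS}]\label{d:stable}
For a finite dimensional $\F$--vector space $V$ and an integer $b\ge0$, let
$[V,b]$ be the class of $(V,b)$ under the relation generated by
$(V,b)\sim(V\otimes\F^2,b+1)$. Write $Y=Y_1\#\,n(S^1\times S^2)$, where
$Y_1$ has no $S^1\times S^2$--summand, and choose a convenient diagram
$\DD_1$ for $Y_1$. The \emph{stable Heegaard Floer homology} of $Y$ is
\[
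\HFst(Y)=[\HF(\DD_1)\otimes(\F^2)^{\otimes n},\,b(\DD_1)].
\]
\end{defn}

The class $[V,b]$ is determined by the number $2^{-b}\dim V$. About
convenient diagrams we need to know only that they are particular nice
diagrams.

\begin{thm}\label{t:main}
Let $Y$ be a closed, oriented 3--manifold. The class $[\HF(\DD),b(\DD)]$ is
the same for all nice diagrams $\DD$ of $Y$, and it equals $\HFst(Y)$. In
particular, $\HFst(Y)$ is a 3--manifold invariant.
\end{thm}

The idea is as follows. Take any Heegaard diagram and put a basepoint in
each region that is not a bigon or a rectangle. Then add curves that
separate the basepoints from one another. This can be done so that the
result is nice, and we call it a \emph{completion}. One reduction argument
in a planar surface shows that any two completions are related by a few
elementary moves. Invariance under Heegaard moves is then almost formal. An
isotopy or a handle slide amounts to adding and deleting curves, and a
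completion of a larger diagram is also a completion of a smaller one. No
pair-of-pants decompositions or lists of configurations are needed, and
neither is the Kneser--Milnor theorem.

Several ingredients come from earlier work. Our moves are variants of the
nice moves of \cite{OSS}. Step~1 of Proposition~\ref{p:one} extends the
shortening of curves at a distinguished basepoint in
\cite[Section~5.2]{OSS}. Pushing fingers along rows of rectangles and the
embedding argument in Lemma~\ref{l:polygon} are from \cite{SW}, and the
additivity of the index is due to Sarkar \cite{Sar}. Stabilization by extra
basepoints goes back to \cite{OSzL}. Recutting a domain at a reflex corner,
and obtaining a homotopy by counting the polygons that cover a chosen
point, are familiar from grid homology \cite{MOS,MOST}. The one substantial
result used without proof is the Reidemeister--Singer theorem. We do not
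treat signs or twisted coefficients.

Sections~\ref{s:diagrams} and~\ref{s:completions} introduce the moves and
the completions. Section~\ref{s:connect} connects any two nice diagrams of
$Y$ by moves. Section~\ref{s:complex} constructs the chain complex,
Section~\ref{s:moves} determines the effect of the moves on it, and
Section~\ref{s:end} proves Theorem~\ref{t:main}.

\section{Heegaard diagrams and moves}\label{s:diagrams}

\subsection{Marked diagrams}

A \emph{diagram} $X=(\Sigma,\al,\be)$ consists of a closed, connected,
oriented surface and two transverse finite families of disjoint simple
closed curves. We require the components of $\Sigma-\al$ and of
$\Sigma-\be$, called \emph{$\alpha$--components} and
\emph{$\beta$--components}, to be planar. The families may have different
sizes. Each determines a handlebody, so $X$ presents a closed, oriented
3--manifold. We write $X\subset X'$ if $X'$ is obtained from $X$ by adding
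curves; the manifold is then the same.

The \emph{regions} are the components of $\Sigma-\al-\be$. The
\emph{$\alpha$--edges} are the components of $\al-\be$, and
\emph{$\beta$--edges} are defined likewise. An edge is an arc or a whole
closed curve. The edges and corners of a region are counted with
multiplicity. A disk region with two corners is a \emph{bigon}, and one
with four is a \emph{rectangle}. Every definition and statement below has a
mirror version with $\al$ and $\be$ exchanged.

\begin{defn}
A \emph{marking} of $X$ is a finite set $W\subset\Sigma-\al-\be$ that meets
every $\alpha$--component, every $\beta$--component, and every region that
is not a bigon or a rectangle. The unmarked regions are called
\emph{tiles}. The marked diagram $(X,W)$ is \emph{nice} if each
$\alpha$--component and each $\beta$--component contains exactly one marked
point. A \emph{completion} of $(X,W)$ is a nice diagram $(X',W)$ with
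$X\subset X'$.
\end{defn}

These nice diagrams are those of \cite{SW,OSS}, with $W$ as the set of
basepoints. Every diagram has a marking, for example one with a point in
each region.

Tiles glued along their $\beta$--edges form \emph{strips}. A strip cannot
close up or have bigons at both ends, for it would then be an unmarked
$\alpha$--component. So there are two kinds of strips.
\begin{itemize}
\item A \emph{band} is a row of rectangles with a marked region at each
end. A non-closed $\beta$--edge between marked regions counts as a band
with no tiles.
\item A \emph{finger} is a row of tiles that is \emph{based} at a marked
region and ends in a bigon, its \emph{tip}. Its two sides lie on the same
$\alpha$--curve.
\end{itemize}
A closed $\beta$--edge separates its $\alpha$--component, and the regions
on both sides of it are marked. Hence a nice diagram has no closed edges.

\begin{lem}\label{l:delete}
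If $X\subset X'$, then every marking of $X'$ is a marking of $X$.
\end{lem}

\begin{proof}
Suppose that one $\alpha$--curve is deleted. The $\alpha$--components can
only merge. An unmarked region of $X$ is a row of tiles of $X'$ glued along
$\alpha$--edges. Since every $\beta$--component is marked, this row neither
closes up nor has bigons at both ends. So it is a rectangle or a bigon.
\end{proof}

\subsection{Moves on nice diagrams}

Let $\DD$ be nice, and let $\gamma$ be an $\alpha$--curve with different
$\alpha$--components on its two sides. Let $R$ be a rectangular tile with
$\alpha$--edges $p\subset\gamma$ and $p'\subset\delta$, and suppose that
the region across $p$ is marked. To \emph{cut at $R$} is to make one of the
following two moves (Figure~\ref{f:moves}).
\begin{itemize}
\item[(S)] If $\delta\ne\gamma$, then $R$ lies in a band. \emph{Slide}
$\gamma$ over $\delta$ along an arc crossing $R$. The band breaks into two
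fingers with tips in $R$, and a thin collar of $\delta$ passes to the
$\alpha$--component on the other side of $\gamma$.
\item[(T)] If $\delta=\gamma$, then by planarity an arc across $R$
separates the $\alpha$--component of $R$. One part is unmarked, so $R$ lies
in a finger. \emph{Truncate} this finger so that its tip lies in $R$.
\end{itemize}
The third move removes a zigzag.
\begin{itemize}
\item[(Z)] Suppose that $\gamma$ crosses a row of parallel $\beta$--arcs
three times in succession, forwards, backwards and forwards, and that the
three strands bound two adjacent fingers pointing in opposite directions.
Suppose that the regions across the $\alpha$--edges of both tips are
marked. Replace the three strands by one.
\end{itemize}
The results of (S) and (Z) are visibly nice. For (T), split $\gamma$ across
$R$ into two curves and delete the one surrounding the end of the finger.
The proof of Lemma~\ref{l:delete} shows that the result is nice.

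\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,a/.style={very thick},b/.style={gray}]
\begin{scope}
\foreach \t in {0,-2.6}{
  \foreach \s in {.5,1.1,2.9,3.5}{\draw[b] (\s,\t-.3)--(\s,\t+1.5);}
  \draw[a] (0,\t)--(4,\t);
  \fill (2,\t+1.35) circle (2.5pt);}
\draw[a] (0,1)--(4,1);
\node at (2,.5) {$R$};
\node[left] at (0,1) {$\gamma$};
\node[left] at (0,0) {$\delta$};
\draw[a] (0,-1.6)--(1.3,-1.6) arc (90:-90:.35)--(0,-2.3);
\draw[a] (4,-1.6)--(2.7,-1.6) arc (90:270:.35)--(4,-2.3);
\node at (2,-3.5) {(S)};
\end{scope}
\begin{scope}[xshift=5.8cm]
\foreach \t in {0,-2.6}{
  \foreach \s in {.5,1.9,2.5,3.1}{\draw[b] (\s,\t-.3)--(\s,\t+1.5);}
  \fill (1.2,\t+1.35) circle (2.5pt);}
\draw[a] (0,1)--(3.3,1) arc (90:-90:.5)--(0,0);
\node at (1.2,.5) {$R$};
\node[left] at (0,1) {$\gamma$};
\draw[a] (0,-1.6)--(.8,-1.6) arc (90:-90:.5)--(0,-2.6);
\node at (2,-3.5) {(T)};
\end{scope}
\begin{scope}[xshift=11.6cm]
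\foreach \t in {0,-2.6}{
  \foreach \s in {1.3,2,2.7}{\draw[b] (\s,\t-.3)--(\s,\t+1.5);}
  \fill (.3,\t+.9) circle (2.5pt);
  \fill (3.7,\t+.1) circle (2.5pt);}
\draw[a] (0,0)--(3,0) arc (-90:90:.25)--(1,.5) arc (270:90:.25)--(4,1);
\node[left] at (0,0) {$\gamma$};
\draw[a] (0,-2.1)--(4,-2.1);
\node at (2,-3.5) {(Z)};
\end{scope}
\end{tikzpicture}
\caption{\textbf{The three moves}, before (top) and after (bottom). Thick
curves belong to $\al$, thin ones to $\be$, and dots are marked points.}
\label{f:moves}
\end{figure}

We also use two kinds of stabilization.
\begin{itemize}
\item[(G)] Inside a marked region, take the connected sum with a torus
carrying one $\alpha$--curve and one $\beta$--curve that meet once.
\item[(B)] Call an $\alpha$--curve and a $\beta$--curve \emph{twins} if
they are almost parallel, cross each other twice so as to bound two
unmarked bigons, and meet no other curves. If the regions on the two sides
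of a pair of twins are marked by distinct points $v$ and $v'$, delete the
twins and $v'$.
\end{itemize}
Both preserve niceness. Two nice diagrams are \emph{equivalent} if they are
connected by orientation-preserving diffeomorphisms, these five moves,
their mirror versions, and their inverses.

\section{Completions}\label{s:completions}

Let $(X,W)$ be a marked diagram. Let $P$ be an $\alpha$--component
containing at least two marked points, no two of them in the same region.
Write $R_w$ for the region containing $w$. The marked regions in $P$ are
the vertices of a connected graph $G_P$, whose edges are the bands and the
closed $\beta$--edges in $P$.

Fix a marked point $w\in P$. Call a boundary circle of $P$ \emph{outer} if
it touches some $R_u$ with $u\ne w$. Define a subsurface $N(w)\subset P$ as
follows.
\begin{enumerate}
\item Take $R_w$ together with all the strips that end on it.
\item Remove a thin collar of every outer circle.
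\item Wherever one of these strips ends on $R_u$ with $u\ne w$, add a small
half-disk in $R_u$. This turns the band into a finger.
\end{enumerate}
Near a closed $\beta$--edge of $R_w$, we instead let $N(w)$ be bounded by a
parallel curve that crosses this edge twice.

Add the frontier of $N(w)$ in $P$ to $\al$, and call the result $X_w$. The
new unmarked regions are bigons and rectangles, and every component of
$P-N(w)$ contains a marked point. So $W$ is a marking of $X_w$, and $w$ is
the only marked point in its $\alpha$--component $N(w)$. The region of $w$
in $X_w$ has as many $\beta$--edges as $R_w$.

\begin{lem}\label{l:exist}
Every marked diagram has a completion. Suppose that each
$\beta$--component contains just one marked point, and choose a marked
point $u$ in each $\alpha$--component. Then there is a completion such that,
for each chosen $u$, no added curve meets a finger based at $R_u$, and
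every $\alpha$--edge of $R_u$ still borders the region of $u$.
\end{lem}

We call such a completion \emph{rooted} at the chosen points.

\begin{proof}
If a region contains several marked points, surround all but one of them by
small pairs of twins. Now no region contains two marked points. Pass
repeatedly from $X$ to $X_w$, or to its mirror version, until the diagram
is nice. For the second statement, always take $w$ different from the
chosen points. The added curves then avoid the fingers based at $R_u$, and
enter $R_u$ only to cut off small half-disks along its $\beta$--edges.
\end{proof}

\section{Completions and moves}\label{s:connect}

This section proves the topological half of the main theorem.

\begin{thm}\label{t:connect}
Any two nice diagrams of a closed, oriented 3--manifold are equivalent.
\end{thm}

\subsection{Completing one family of curves}

\begin{prop}\label{p:one}
If each $\beta$--component of $(X,W)$ contains just one marked point, then
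all completions of $(X,W)$ are equivalent.
\end{prop}

\begin{proof}
We use induction on the number of curves to be added. Let $P$ be an
$\alpha$--component with at least two marked points; they lie in distinct
regions. Choose $w$ so that $G_P-R_w$ is connected, for example by taking a
leaf of a spanning tree.

Given a completion, let $A\subset P$ be the $\alpha$--component of $w$. Let
$X_A$ consist of $X$ and the added curves that bound $A$. It is marked by
$W$ (Lemma~\ref{l:delete}), and by induction all its completions are
equivalent. So the class of our completion depends only on $A$, and before
each move we may pass to any completion of $X_A$. We shall change $A$ into
$N(w)$. Our moves alter only added curves, which separate $P$. The symbols
$R_u$ always denote regions of $X$.

\smallskip
\emph{Step 1: shrinking $A$.} For $u\ne w$ in $P$, the added curves of
$X_A$ divide $R_u$ into the region of $u$ and some tiles. Those tiles that
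border the region of $u$ across an added curve lie in $A$. If one of them
is a rectangle, pass to a completion of $X_A$ rooted at $u$ and cut at this
rectangle. This lowers the number of rectangles of $A$ in
$\bigcup_{u\ne w}R_u$. After finitely many cuts, all the tiles in question
are bigons. A bigon has only one $\alpha$--edge, so $R_u$ contains no
further tiles. Thus $A$ meets each $R_u$, $u\ne w$, only in tips.

Being connected, $A$ is now disjoint from the edges of $G_P-R_w$. So all
marked points of $P$ other than $w$ lie in one component $B$ of $P-A$.
Every component is marked, so $B=P-A$. By planarity, a single curve
$\gamma$ separates $A$ from $B$.

\smallskip
\emph{Step 2: merging tips.} Consider an edge of $G_P$ leading from $R_u$
to $R_w$, with $u\ne w$, and let $e$ be the $\beta$--edge of $R_u$ where it
starts. In each gap between consecutive tips of $A$ on $e$ there starts a
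strip $F$ of $B$ with both sides on $\gamma$. An arc across $F$ separates
$B$. All marked points of $B$ lie on one side of this arc, because
$G_P-R_w$ is connected. Hence $F$ is a finger.

Some tile of $F$ borders the region of $w$. Otherwise the strip of $A$
starting at one of the two tips would follow the boundary of $F$ all the
way round to the other tip, and would never reach a marked region. Pass to
a completion of $X_A$ rooted at $u$. Take the first tile of $F$, counted
from the base, that borders the region of $w$, and cut there if it is a
rectangle. Now the tip of $F$ borders the region of $w$, and each rectangle
of $F$ has tiles of $A$ on both sides. If the two tips of $A$ are distinct,
then $F$ and an adjacent finger of $A$ form a zigzag, and (Z) merges the
two tips.

These moves preserve the conclusion of Step~1. Repeating them, we arrange
that each such $e$ carries at most one tip.

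\smallskip
\emph{Step 3: identifying $A$.} Each such $e$ carries exactly one tip. If
there were none, then $B$ would contain the whole edge of $G_P$ and the
adjoining piece of $R_w$. This piece is unmarked. But it would have a
closed edge, or else be a tile bounded by curves of $X$ alone and hence be
all of $R_w$. Both are impossible.

Suppose that no such $e$ is closed. Then each strip of $B$ heading for
$R_w$ starts between a tip and an endpoint of $e$. It has one side on
$\gamma$ and the other on an outer circle. So it is a band, and it follows
that circle until it next reaches some $R_u$ with $u\ne w$. These bands are
exactly the collars removed in the definition of $N(w)$.

Suppose instead that $e$ is closed. It separates $P$, so by the choice of
$w$ it is the only edge of $G_P$ from $R_w$ to another vertex. There is a
single finger $F$, with the same tip of $A$ on both sides. Truncate it as
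in Step~2. If $F$ still had a rectangle, then its first rectangle and the
adjacent tile of $A$ would form an unmarked annulus bounded by
$\beta$--curves. This is impossible, since the annulus would be $R_w$. So
$F$ is a bigon, and $\gamma$ is parallel to $e$ and crosses it twice.

In both cases $A=N(w)$, up to an isotopy preserving $X$ and $W$.
\end{proof}

\subsection{Completing both families}

\begin{thm}\label{t:both}
All completions of a marked diagram $(X,W)$ are equivalent. Their class
depends only on $X$ and on which regions of $X$ are marked.
\end{thm}

Write $X=(\Sigma,\al,\be)$, and write $(\al',\be')$ for the curves of a
completion. Proposition~\ref{p:one} lets us replace $\al'$ by any
completion of $(\al,\be')$, and likewise for $\be'$. We first remove
surplus marked points.

\begin{lem}\label{l:merge}
Suppose that some region $D$ of $X$ contains two marked points. Then every
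completion of $(X,W)$ is equivalent to a completion of $(X,W-\{v'\})$, for
some $v'$ that shares its region with another marked point.
\end{lem}

\begin{proof}
Call an added curve \emph{idle} if it is disjoint from the curves of $X$.
Suppose first that there is an idle curve, say $b\in\be'$. In $(\al,\be')$
it is a closed edge. The regions on its two sides are marked by distinct
points $v,v'$, which lie in the same region of $X$. Add a twin $a$ of $b$
to $\al$, and take a completion of $(\al\cup\{a\},\be')$ rooted at $v$ and
$v'$. The two bigons between $a$ and $b$ are fingers based at the roots, so
$a$ and $b$ remain twins and (B) applies. By Proposition~\ref{p:one}, this
proves the lemma in this case.

It remains to produce an idle curve. Fix a marked point $w\in D$. The
region of $w$ in a completion has equally many $\alpha$--edges and
$\beta$--edges; call this number $s$. An \emph{$\alpha$--step} replaces
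$\al'$ by a completion in which the $\alpha$--component of $w$ is the
surface $N(w)$ formed in $(\al,\be')$. A \emph{$\beta$--step} is the mirror
operation. We alternate the two until an idle curve appears, and claim that
every step after the first lowers $s$.

Before an $\alpha$--step, the curves of $\be'$ divide $D$ into tiles and at
least two marked regions. Since $D$ is connected and no curve is idle, some
band inside $D$ joins the region of $w$ to another marked region. After the
step, this band is a finger inside $D$ based at the region $R$ of $w$. Its
boundary joins two $\alpha$--edges of $R$ without crossing $\be$. These
edges are distinct, unless the curve containing them is idle.

Now let $R'$ be the region of $w$ in $(\al',\be)$. It consists of $R$ and
initial parts of strips leaving $R$, so each of its $\alpha$--edges
contains an $\alpha$--edge of $R$. The two edges above lie in the same edge
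of $R'$. So $R'$ has fewer than $s$ $\alpha$--edges. After the next
$\beta$--step, the region of $w$ has as many $\alpha$--edges as $R'$. This
and the mirror argument prove the claim, so the process stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:both}]
By Lemma~\ref{l:merge} we may assume that each marked region contains a
single marked point. Its position in the region does not matter, up to
isotopy. We use induction on the number of curves to be added. By symmetry,
suppose that some $\alpha$--component contains at least two marked points,
and fix one of them, $w$.

Let $(\al',\be')$ be a completion, and compare $X$ with $(\al,\be')$. The
added $\beta$--curves divide each marked region $R_u$ of $X$ into one
marked region and some tiles. In particular they create no closed edges.
Since $R_u$ is connected, each of these tiles lies on a strip that reaches
the marked region without leaving $R_u$. So the strips of $X$ are merely
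subdivided and prolonged, every other strip lies inside a single $R_u$, and
the outer circles are unchanged. Hence the surfaces $N(w)$ formed in $X$
and in $(\al,\be')$ agree, up to an isotopy preserving $X$ and $W$.

By Proposition~\ref{p:one}, our completion is therefore equivalent to a
completion of $X_w$. All of these are equivalent by induction.
\end{proof}

\subsection{Heegaard moves}

\begin{proof}[Proof of Theorem~\ref{t:connect}]
Let $[X,W]$ be the class of the completions of $(X,W)$. If $X\subset X'$
and $W$ marks $X'$, then a completion of $X'$ is also a completion of $X$.
So
\begin{equation}\label{e:add}
[X,W]=[X',W].
\end{equation}

We first show that $[X,W]$ does not depend on $W$. The union of two
markings is a marking, so it is enough to add one point $v$ to $W$. Suppose
that $v$ is next to a curve $c$. Add a parallel copy $c'$ so that $v$ is
the only marked point in the thin annulus between $c$ and $c'$. The
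resulting diagram is marked by $W\cup\{v\}$. Deleting $c'$ gives back $X$,
while deleting $c$ gives $X$ with $v$ moved across $c$. By \eqref{e:add},
the class $[X,W\cup\{v\}]$ is thus independent of the position of $v$. When
$v$ lies in a region already marked by $W$, this class is $[X,W]$ by
Theorem~\ref{t:both}.

We may therefore write $[X]$, and this class is unchanged by adding or
deleting curves. Every diagram of genus $g$ contains one with exactly $g$
curves in each family. By the Reidemeister--Singer theorem, two such
diagrams of the same oriented manifold become diffeomorphic after
isotopies, handle slides and stabilizations \cite[Proposition~2.2]{OSz}.

A handle slide replaces a curve by a disjoint one, so it is an addition
followed by a deletion. An isotopy is a sequence of small ones, each moving
one curve within a thin annulus. Such a step consists of two replacements
by disjoint curves, first by a boundary curve of the annulus and then by
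the new position. All these curves may be taken transverse to the other
family. Finally, put a marked point next to the site of a stabilization.
Applying (G) there to a completion gives a completion of the stabilized
diagram.

So $[X]$ depends only on the manifold. A nice diagram is a completion of
itself, and the theorem follows.
\end{proof}

\section{The chain complex}\label{s:complex}

In this section $X$ is a diagram with $|\al|=|\be|$, and $W$ is a finite
set meeting every region that is not a bigon or a rectangle. We allow
unmarked components, since one will occur in Section~\ref{s:slide}.

A \emph{generator} is a set $\x\subset\al\cap\be$ with exactly one point on
each curve. A \emph{polygon} is an orientation-preserving immersion of a
disk into $\Sigma-W$, with two or four convex corners and with sides
alternately on $\al$ and $\be$. Orient the $\alpha$--sides so that the
polygon is on their left. They then run from the \emph{initial} corners to
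the \emph{terminal} corners. The polygon goes \emph{from $\x$ to $\y$} if
its initial corners are distinct points of $\x$, and $\y$ is obtained by
replacing them with the terminal corners. It is \emph{empty} if it is
embedded and meets $\x\cup\y$ only in its corners.

Let $\CF$ be the $\F$--vector space spanned by the generators. Let
$\partial\x$ be the sum of the generators $\y$, taken once for each empty
polygon from $\x$ to $\y$. For a nice diagram this is the map of
\cite[Section~6]{OSS}.

\begin{thm}\label{t:d2}
Fix generators $\x,\z$ and a 2--chain $D$. Consider the pairs of empty
polygons $S_1$ from $\x$ to some $\y$, and $S_2$ from $\y$ to $\z$, with
$S_1+S_2=D$. If $\x\ne\z$, their number is even. If $\x=\z$ and such a pair
exists, then $D$ is a sum of unmarked $\alpha$--components or of unmarked
$\beta$--components. In particular, $\partial^2=0$ in a nice diagram.
\end{thm}

The \emph{Euler measure} $e$ of a surface with $c_+$ convex and $c_-$
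reflex corners is $\chi-(c_+-c_-)/4$. It is additive, so for a surface made
of tiles it is half the number of bigon tiles. For a 2--chain $D$ made of
tiles, let $n_\x(D)$ be the sum over the points of $\x$ of the average
multiplicity of $D$ in the four quadrants. If the $\alpha$--part of
$\partial D$ runs from $\x$ to $\y$, put
\[
\mu(D)=e(D)+n_\x(D)+n_\y(D).
\]
If $D_1$ runs from $\x$ to $\y$ and $D_2$ from $\y$ to $\z$, then
\begin{equation}\label{e:mu}
\mu(D_1+D_2)=\mu(D_1)+\mu(D_2)
\end{equation}
by \cite[Section~3]{Sar}. Indeed, $n_\y(D_2)-n_\x(D_2)$ and
$n_\z(D_1)-n_\y(D_1)$ both equal the intersection number of the
$\beta$--part of $\partial D_2$ with the $\alpha$--part of $\partial D_1$,
averaged over the four diagonal push-offs.

\begin{lem}\label{l:polygon}
A four-cornered polygon is tiled as a rectangular grid. A two-cornered
polygon is the quotient of such a grid by the half-turn about the center of
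its middle cell. Every polygon from $\x$ to $\y$ has $\mu\ge1$, with
equality if and only if it is empty.
\end{lem}

\begin{proof}
A four-cornered polygon has $e=0$, so every disk in it made of tiles has
$e=0$. Hence no curve closes up in it, returns to the side it left, or
crosses another curve twice. This gives the grid. A two-cornered polygon
has exactly one bigon tile, and its double cover branched at the center of
that tile is a grid for the same reason.

The Euler measure and the corners contribute exactly $1$ to $\mu$. Any
other preimage of a point of $\x$ or of $\y$ contributes a positive amount.
So $\mu\ge1$, and empty polygons have $\mu=1$.

Conversely, suppose that $\mu=1$, and let $f\colon Q\to\Sigma$ be the map
from the grid. If two vertices have the same image, a translation or
half-turn $t$ of the plane carries one to the other compatibly with $f$.
Following edges, we find that $f\circ t=f$ on the rectangle
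$Q\cap t^{-1}Q$. This rectangle contains a corner of $Q$. The image of a
corner has no other preimage in the polygon, so $t$ is the identity or the
deck transformation. The polygon is therefore embedded, and hence empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:d2}]
A \emph{common corner} is a terminal corner of $S_1$ that is an initial
corner of $S_2$. Every curve carrying sides of both polygons contains one.
At a common corner the polygons occupy adjacent quadrants, so a side of one
runs along a side of the other.

Suppose that these two sides coincide, as they must if $\x=\z$. Say they
are $\alpha$--sides, with far end $r$. The $\beta$--sides at $r$ leave in
opposite directions and end at the same point of $\y$, so they make up a
whole curve. If one polygon has two corners, so does the other. If both
have four, this point of $\y$ is a second common corner. The
$\alpha$--sides there also coincide, because opposite sides of a grid have
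equal length. In either case $\x=\z$ and $\partial D\subset\be$, so $D$ is
a sum of $\beta$--components.

For $\x\ne\z$ we construct an involution on the pairs with no fixed points.
By \eqref{e:mu} and Lemma~\ref{l:polygon}, any two successive polygons from
$\x$ to $\z$ with sum $D$ are automatically empty. If there is no common
corner, we take the same two polygons in the opposite order.

Otherwise, at each common corner glue $S_1$ to $S_2$ along the shorter of
the two overlapping sides. This gives an immersed surface $S$, with a
reflex corner at the far end of each glued arc. Its corners are the points
of $\x\setminus\z$, which are initial, and those of $\z\setminus\x$, which
are terminal. At a reflex corner, one $\alpha$--edge and one $\beta$--edge
point into $S$. Prolonging one of them as far as $\partial S$ gives the
glued arc. Prolonging the other gives an arc that we call a \emph{new cut}.

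We claim that the new cuts divide $S$ into two polygons $S_1',S_2'$, and
that their far ends are terminal corners of $S_1'$ and initial corners of
$S_2'$. Given this, the initial corners of $S_1'$ are distinct points of
$\x$, so $S_1'$ and $S_2'$ are successive polygons from $\x$ to $\z$.
Gluing them recovers $S$, with the glued arcs and the new cuts exchanged.
This is the required involution.

If there is one common corner, then $S$ is a disk. The new cut divides it
into two disks with convex corners. These have $e\ge0$, so they are
polygons. They occupy adjacent quadrants at the end of the cut, and the
claim follows.

If there are two common corners, both polygons have four corners. The two
glued arcs are disjoint, since otherwise a corner of one polygon would lie
in the interior of two different sides of the other. So $S$ is an annulus
with no bigon tiles. Number the four curves involved so that $\x$ and $\z$
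have their points in $\alpha_1\cap\beta_1$ and $\alpha_2\cap\beta_2$. The
$i$th boundary circle of $S$ then lies in $\alpha_i\cup\beta_i$ and has two
corners.

A new cut cannot return to its own boundary circle, and two new cuts from
the same circle cannot meet. Either event would cut off a disk with at most
three convex corners, and so with $e>0$. A cut from the $i$th circle to the
$j$th ends in $\alpha_i\cap\beta_j$ if it is an $\alpha$--arc, and in
$\alpha_j\cap\beta_i$ if it is a $\beta$--arc. One glued arc ends in
$\alpha_1\cap\beta_2$ and the other in $\alpha_2\cap\beta_1$. So the same
is true of the new cuts. It also follows that new cuts from different
circles lie on different curves of one family, and so are disjoint.

The new cuts therefore divide $S$ into two disks with convex corners and
$e=0$, that is, into two four-cornered polygons. The two far ends lie on no
common curve, so they are opposite corners of both polygons. This proves
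the claim.
\end{proof}

For a nice diagram $\DD$, we define $\HF(\DD)$ to be the homology of
$(\CF(\DD),\partial)$.

\section{Moves and chain complexes}\label{s:moves}

\begin{thm}\label{t:moves}
The moves \textup{(T), (Z), (S)} and \textup{(G)} preserve $\dim\HF$, and
the move \textup{(B)} halves it.
\end{thm}

Write $\DD$ and $\DD'$ for the diagrams before and after the move.
Reversing the orientation of $\Sigma$, or exchanging $\al$ with $\be$,
transposes the differential. So we may do either freely. When $\gamma$ is
oriented, a polygon on its left moves the point on $\gamma$ forwards, and a
polygon on its right moves it backwards.

An \emph{end} of a finger is the union of its tiles from some tile to the
tip. It is a two-cornered polygon, and it is empty for every generator
containing its initial corner. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If an empty polygon contains a tile whose $\alpha$--edges all
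lie on $\gamma$ and on the boundary of the polygon, then the polygon is an
end of a finger.
\end{itemize}
Indeed, its grid has a single row. It cannot have four corners, since its
two $\alpha$--sides would then lie on different curves.

\subsection{Invariance under truncation}

Let $\ell\subset\gamma$ be the arc that is removed, running from the middle
of $p$ round the tip to the middle of $p'$. Orient $\gamma$ in this
direction, and assume that the finger is on its left. Let
$L\subset\CF(\DD)$ be spanned by the generators with a point on $\ell$.

No side that starts on $\ell$ can leave $\ell$. If it left backwards
through $p$, the polygon would contain the marked region. If it left
forwards through $p'$, the polygon would contain $R$, and so would have
both $p$ and $p'$ on its boundary. By $(*)$ it would be an end of the
finger containing $R$, and such an end has no corner on $\ell$. Hence $L$
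is a subcomplex.

Write $L=L_1\oplus L_2$ according to whether the point lies before or after
the tip. By $(*)$, the component $L_1\to L_2$ of $\partial$ counts only
ends of the finger, so it is an isomorphism. Thus $\partial|_L$ has rank at
least $\frac12\dim L$, and $L$ is acyclic.

The quotient has the same generators as $\CF(\DD')$. An empty polygon
between them that contains $R$ has all of $\ell$ on its boundary. It is an
end of the finger, and corresponds to an end of the truncated finger. All
other empty polygons are the same subsets of $\Sigma$ in the two diagrams.
So $\CF(\DD)/L\cong\CF(\DD')$, and the homologies agree.

\subsection{Invariance under removing a zigzag}

Orient $\gamma$ so that it runs through the strands $a_1,a_2,a_3$ in order.
Assume that the finger between $a_1$ and $a_2$ is on its left. Let $a$ be
the single strand of $\DD'$. The edge just before $a$ has a marked region
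on its left, and the edge just after $a$ has one on its right. So a side
passing through either of these edges is leaving $a$, and no side passes
through both.

Write $\CF(\DD')=C_0\oplus C_a$, where $C_a$ is spanned by the generators
with a point on $a$. The differential has the form
\[
\partial'(x_0,x)=(\partial_0x_0+f_1x+f_3x,\ \partial_ax),
\]
where $f_1$ and $f_3$ count the polygons leaving through the first and the
second of these edges.

We have $\CF(\DD)=C_0\oplus C_a^3$, with one copy of $C_a$ for each strand.
Both tips border marked regions. So by $(*)$ the polygons with a side going
round a tip are the ends of the two fingers. They move a point from $a_1$
or $a_3$ to the adjacent point of $a_2$. Collapsing the three strands onto
$a$ turns every other polygon into a polygon of $\DD'$. A side inside $a$
has one lift to each strand, and a side leaving $a$ has a single lift, to
$a_1$ or to $a_3$. Emptiness is unaffected, because no $\alpha$--curve
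enters the fingers. Hence
\[
\partial(x_0,x_1,x_2,x_3)=(\partial_0x_0+f_1x_1+f_3x_3,\ \partial_ax_1,\
\partial_ax_2+x_1+x_3,\ \partial_ax_3).
\]
So $(x_0,x)\mapsto(x_0,x,0,x)$ is an injective chain map. Its cokernel is
the mapping cone of the identity of $C_a$, which is acyclic.

\subsection{Invariance under slides}\label{s:slide}

Orient $\gamma$ so that $R$ is on its left, and direct the band through $R$
accordingly. Let $c$ be the closed curve parallel to $\delta$ along which
the new curve runs. The new curve consists of $\gamma$ and $c$, each opened
up in $R$, joined round two tips that border the marked region. So
$\CF(\DD')=C\oplus C_c$, where $C=\CF(\DD)$ as a vector space and $C_c$ is
spanned by the generators with a point on $c$.

By $(*)$, the polygons with a side going round a tip are the ends of the
two fingers. The first finger gives a map $\phi\colon C\to C_c$, which
moves a point on the band before $R$ across from $\gamma$ to $c$. The
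second gives $\psi\colon C_c\to C$, which moves a point on the band after
$R$ across from $c$ to $\gamma$. Clearly $\phi\psi=0$. The differentials of
$\DD'$ and $\DD$ are
\[
\partial'(x,y)=(\partial_0x+\psi y,\ \phi x+\partial_cy),
\qquad \partial=\partial_0+f,
\]
where $f$ counts the polygons of $\DD$ containing $R$ and $\partial_0$
counts the others.

Let $E$ be the diagram obtained from $\DD$ by adding $c$ and deleting
$\gamma$. Its generators span $C_c$. Its unmarked regions are bigons and
rectangles, by the proof of Lemma~\ref{l:delete}. Its only unmarked
component is the thin annulus $T$ between $c$ and $\delta$. Write
\[
\partial_E=\partial_c+K,
\]
where $K$ counts the polygons containing the tile $T\cap R$. The remaining
polygons of $E$ are exactly those counted by $\partial_c$ in $\DD'$. From
each generator there starts exactly one empty polygon inside $T$, and two
of these in succession cover $T$ and return to the generator. Sorting the
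pairs in Theorem~\ref{t:d2} by their multiplicity on $T\cap R$ therefore
gives
\begin{equation}\label{e:K}
\partial_c^2=0,\qquad \partial_cK+K\partial_c=1.
\end{equation}

Next we check that
\begin{equation}\label{e:f}
f=\psi K\phi.
\end{equation}
A polygon counted by $f$ has $p$ on its boundary. Its side on $\gamma$ runs
along the band, from a point before $R$ to a point after $R$. Removing the
part between this side and $c$ leaves a polygon counted by $K$, with
corners at the adjacent points of $c$. Conversely, a polygon of $E$
contributing to $\psi K\phi$ can be enlarged by this part. No points of the
generators lie between $\gamma$ and $c$. Also, the polygon of $E$ cannot
contain one of the two new corners on $\gamma$. If it did, it would contain
the short $\beta$--arc from there to its own corner on $c$, contrary to
being embedded. So by Lemma~\ref{l:polygon} emptiness is preserved in both
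directions, and \eqref{e:f} follows.

Define $\Phi\colon C\to C\oplus C_c$ by $\Phi x=(x,K\phi x)$. Since
$\partial'^2=0$, we have $\partial_c\phi=\phi\partial_0$. Using
\eqref{e:K}, \eqref{e:f} and $\phi\psi=0$, we get
\[
\partial'\Phi x=(\partial x,\ \phi x+\partial_cK\phi x)
=(\partial x,\ K\phi\partial_0x)=\Phi\partial x.
\]
So $\Phi$ is an injective chain map. The map $(x,y)\mapsto y+K\phi x$
identifies its cokernel with $(C_c,\partial_c)$, which is acyclic by
\eqref{e:K}. The homologies of $\DD$ and $\DD'$ therefore agree.

\subsection{Invariance under stabilizations}\label{s:stab}

In (G), every generator acquires the new intersection point, whose four
quadrants are marked. The complex does not change.

In (B), every generator contains one of the two intersection points of the
twins. The only polygons that touch these points are the two bigons between
the twins. They occupy opposite quadrants, so they have the same initial
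corner and cancel modulo $2$. All other polygons are those of $\DD'$. Hence
$\CF(\DD)\cong\CF(\DD')\otimes\F^2$, with zero differential on $\F^2$. This
completes the proof of Theorem~\ref{t:moves}.\qed

\section{Stable Heegaard Floer homology}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:exist}, $Y$ has a nice diagram $\DD$. By
Theorem~\ref{t:moves}, the number $2^{-b(\DD)}\dim\HF(\DD)$ is unchanged by
the moves. By Theorem~\ref{t:connect} it is the same for all nice diagrams
of $Y$, and hence so is the class $[\HF(\DD),b(\DD)]$.

Now let $Y=Y_1\#\,n(S^1\times S^2)$ and $\DD_1$ be as in
Definition~\ref{d:stable}. Attach $n$ handles to the surface of $\DD_1$,
with all their feet in one marked region. On each handle draw a pair of
twins parallel to the meridian. The result is a nice diagram $\DD$ for $Y$
with $b(\DD)=b(\DD_1)$. The computation for twins in Section~\ref{s:stab}
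gives
\[
\HF(\DD)\cong\HF(\DD_1)\otimes(\F^2)^{\otimes n}.
\]
So $\HFst(Y)=[\HF(\DD),b(\DD)]$, whichever decomposition and convenient
diagram were chosen.
\end{proof}

\end{document}
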